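\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[text={16.5cm,24.5cm}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{How many hats the sages can guess with three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sages sit at the vertices of a graph. Each wears a hat of one of three colors and
tries to name this color, seeing only the hats of his neighbors. Kokhas and Latyshev
listed the graphs on which the sages cannot guarantee even one correct guess.
We prove that on every graph the number of correct guesses that can be guaranteed
equals, up to a factor of $44$, the least number of vertices whose deletion leaves
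a graph from this list. The exact number is NP-hard to compute, but we find it for
some subdivided graphs. For eight colors, and for every sufficiently large number
of colors, no estimate of this kind holds.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with a sage in each vertex. An adversary gives
every sage $v$ a hat whose color $c_v$ is one of $k$ colors. Each sage looks at
the hats of his neighbors and names a color, following a deterministic strategy
that is fixed in advance and known to the adversary. Denote by $\mu_k(G)$ the
largest $r$ such that some strategy yields at least $r$ correct guesses for every
hat placement. The graph is \emph{winning} if $\mu_k(G)\geq 1$ and \emph{losing}
otherwise. A graph is losing if and only if all its components are losing.

The study of $\mu_k(G)$ goes back to Butler, Hajiaghayi, Kleinberg and
Leighton~\cite{BHKL}. Szczechla~\cite{Szczechla} calls this number the value of the
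game, and Gadouleau~\cite{Gadouleau} calls it the stability. Most later papers, for
instance \cite{ABST,Bosek,CMSS,KLR}, ask only whether it is positive. We ask how
large it is for $k=3$.

Let $\tau_k(G)$ be the least size of a set $X\subseteq V(G)$ such that $G-X$ is
losing. We begin with what is known.

\begin{lemma}\label{lem:basic}
1) If $G_1,\dots,G_r$ are vertex-disjoint subgraphs of $G$, then
$\mu_k(G)\geq\sum_i\mu_k(G_i)$.

2) $\mu_k(G)\leq\tau_k(G)$.
\end{lemma}

For 1), let each subgraph play on its own. For 2), the adversary first puts
arbitrary hats on $X$, and then defeats the strategy that these hats induce on $G-X$.

\begin{theorem}[\cite{BHKL}]\label{thm:two}
The number $\mu_2(G)$ is the size of a maximum matching of $G$. For complete
graphs, $\mu_k(K_n)=\lfloor n/k\rfloor$.
\end{theorem}

Hence $\tau_2$ is the vertex cover number, and $\tau_2/2\leq\mu_2\leq\tau_2$.
From now on there are three colors unless stated otherwise, and we write
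$\mu=\mu_3$, $\tau=\tau_3$. The next theorem is due to Szczechla~\cite{Szczechla}
for cycles, and to Kokhas and Latyshev in general.

\begin{theorem}[\cite{KL}]\label{thm:KL}
The connected losing graphs are the trees and the graphs with exactly one cycle,
the length of this cycle being neither $4$ nor a multiple of $3$.
\end{theorem}

This theorem makes $\tau(G)$ a purely combinatorial parameter. The only general
lower bound for $\mu(G)$ that we know of is the one given by Lemma~\ref{lem:basic},
namely the maximum number $\nu(G)$ of vertex-disjoint winning subgraphs. It can be
far from $\tau(G)$. There are cubic graphs on $n$ vertices with girth of order
$\log n$~\cite{ES}, and for them $\nu=O(n/\log n)$ while $\tau\geq n/4$.
We show that the upper bound is the one with the right order of magnitude.

In the second section we construct a strategy that converts the excess of edges
over vertices in a suitable subgraph into correct guesses. It is checked by hand.

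In the third section we use this strategy to find $\mu$ exactly for some subdivided
graphs. It follows that computing $\mu$ is NP-hard, in contrast to
Theorem~\ref{thm:two}. We also show that for $k=8$, and for all large $k$, the
number $\tau_k$ is not bounded by any function of $\mu_k$.

In the fourth section we prove the main theorem. We say that a graph
\emph{has long threads} if any two of its vertices of degree at least $3$ are at
distance at least $5$.

\begin{maintheorem}
Let $G$ be any graph, and let $\tau(G)$ be the least number of vertices whose
deletion leaves at most one cycle in each component and no cycle of length $4$ or
of length divisible by $3$. Then
$$
\frac{\tau(G)}{44}\leq\mu(G)\leq\tau(G).
$$
If $G$ has long threads, then $44$ can be replaced by $4$.
\end{maintheorem}

Theorem~\ref{thm:KL}, which is used in the proof, is the special case
``$\mu=0$ if and only if $\tau=0$''. The upper bound is attained for every value of
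$\tau$ by Theorem~\ref{thm:cover}. We do not determine the best constant in the lower
bound. The graphs $K_{3m+2}$, for which $\mu=m$ and $\tau=3m$, show that $44$ cannot
be replaced by a number less than $3$.

\section{Links, legs and networks}

The colors are $0$, $1$, $2$. For colors $t$ and $x$, put $\chi_t(x)=1$ if $x=t$ and
$\chi_t(x)=0$ otherwise. We call $\chi_t(x)$ the \emph{bit of type $t$} of $x$.
Any two bits of different types determine the color.

\subsection{Links}

A \emph{link} is an edge $uv$ with an order of its ends and a type at each end, say
$s$ at $u$ and $t$ at $v$. The two ends of a link are called \emph{ports}. Each port
makes a prediction about one bit of its sage:
$$
\text{at $u$:}\quad \chi_s(c_u)=\chi_t(c_v);\qquad\qquad
\text{at $v$:}\quad \chi_t(c_v)=1-\chi_s(c_u).
$$
Each of the two sages can compute the predicted value of his bit from the hat of the
other. Given a hat placement, we call a port \emph{true} if its prediction holds. Then
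\begin{equation}\label{eq:link}
\text{every link has exactly one true port.}
\end{equation}
This is the classical strategy for two sages and two colors, applied to bits.
Whether a port is true depends only on the hats, not on the guesses.

\subsection{Legs}

A sage does not know which of his ports are true. The next construction uses two
sages to replace a prediction, which may be false, by a message that may be absent
but is never false. It is related to the pushing of hints in~\cite{KL} and to the
strategies on cycles in~\cite{KLR}.

A \emph{leg of type $t$} at a vertex $u$ is a path $uab$ with a port of type $1$ at $b$.
The sages $a$ and $b$ play as follows.
\begin{itemize}
\item If $c_b=0$, then $a$ says $2$. Otherwise he says $1-\chi_t(c_u)$.
\item If $c_a\ne2$, then $b$ says $0$. Otherwise he says that one of the colors $1$, $2$
whose bit of type $1$ agrees with the prediction of his port.
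\end{itemize}

\begin{lemma}\label{lem:leg}
Suppose that $a$ and $b$ both guess wrong. Then $c_a=\chi_t(c_u)$ or $c_a=2$.
If the port at $b$ is true, then $c_a\neq2$.
\end{lemma}

\begin{proof}
If $c_b=0$, then $a$ is right when $c_a=2$, and $b$ is right when $c_a\ne2$. So
$c_b\in\{1,2\}$. Then $a$ says $1-\chi_t(c_u)$, which gives the first claim.
If the port is true and $c_a=2$, then $b$ is right, which gives the second one.
\end{proof}

We say that the leg is \emph{silent} if $c_a=2$. Otherwise it \emph{reports} the value
$c_a$ for the bit $\chi_t(c_u)$. The sage $u$ sees which of the two happens.

\subsection{Networks}

A \emph{network} is a graph $F$, possibly empty, with all degrees equal to $2$ or $3$,
in which every vertex $u$ of degree $3$ is the middle vertex of a chosen path $W_u$
on five vertices, and these paths are pairwise disjoint. The paths $W_u$ are called
\emph{branch cells}, and each remaining vertex is a \emph{simple cell}. The four
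vertices of $W_u-u$ have degree $2$.

Every edge of $F$ that is not an edge of a branch cell is made a link, with an
arbitrary order of its ends. A simple cell has two ports, and we give them the types
$0$ and $1$. A branch cell $b\,a\,u\,a'\,b'$ has three ports. We make $uab$ and $ua'b'$
legs of types $0$ and $1$, and give type $2$ to the port at $u$ (Fig.~\ref{fig:cell}).

\begin{figure}[ht]
\centering
\footnotesize
\begin{tikzpicture}[scale=1.5]
  \foreach \x/\n in {-2/b,-1/a,0/u,1/a',2/b'}
    \node[circle,fill,inner sep=1.7pt,label=above:{$\n$}] at (\x,0) {};
  \draw[very thick] (-2,0)--(2,0);
  \draw[dashed] (-2,0)--(-2.8,0);
  \draw[dashed] (2,0)--(2.8,0);
  \draw[dashed] (0,0)--(0,-0.7);
  \node at (-1.3,-0.25) {leg of type $0$};
  \node at (1.3,-0.25) {leg of type $1$};
\end{tikzpicture}
\caption{A branch cell. The dashed edges are links.}
\label{fig:cell}
\end{figure}

In the \emph{network strategy}, the sages on the legs play as above. Each of the
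other sages collects two bits of his color and names the color with these bits.
\begin{itemize}
\item A sage in a simple cell uses the predictions of his two ports.
\item The middle sage of a branch cell uses the reports of his two legs. If exactly
one leg is silent, he uses the report of the other leg and the prediction of his own port.
\end{itemize}
If both legs are silent, or if no color has the collected bits, the sage says $0$.

\begin{lemma}\label{lem:cell}
If the sages of a cell follow the network strategy and at least two ports of the cell
are true, then one of these sages guesses right.
\end{lemma}

\begin{proof}
For a simple cell this is clear. In a branch cell, suppose that $a$, $b$, $a'$, $b'$ are
all wrong. By Lemma~\ref{lem:leg}, all reports are correct and a leg with a true port is
not silent. If neither leg is silent, then $u$ is right. If a leg is silent, then its
port is false, so the other two ports are true. Hence $u$ has a correct report and a
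correct prediction, and he is right again.
\end{proof}

The next lemma allows some sages to leave the network, so that they can play elsewhere.

\begin{lemma}\label{lem:count}
Let $F$ be a network with $\beta$ branch cells, and let $P_1,\dots,P_d$, where $d\geq0$,
be disjoint paths or cycles in $F$ that consist of simple cells. If the sages of $F$
outside $P_1\cup\dots\cup P_d$ follow the network strategy, then at least $\beta/4-d/2$
of them guess right.
\end{lemma}

\begin{proof}
Fix a hat placement. Define the \emph{surplus} of a cell as the number of its true
ports minus one. If there are $s$ simple cells, then there are $(3\beta+2s)/2$ links.
By~\eqref{eq:link}, the total surplus is $(3\beta+2s)/2-(\beta+s)=\beta/2$.

If $P_i$ has $m$ vertices, then it has $2m$ ports, and at least $m-1$ links have both
ports in $P_i$. So at most $m+1$ of these ports are true, and the cells of $P_i$ have
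total surplus at most $1$. Thus the remaining cells have total surplus at least
$\beta/2-d$. Each of them has surplus at most $2$, so at least $\beta/4-d/2$ of them have
positive surplus. Apply Lemma~\ref{lem:cell} to these cells.
\end{proof}

\section{The game on some special graphs}

\subsection{Exact values}

Let $\sigma(G)$ be the least number of vertices whose deletion leaves at most one cycle
in each component.

\begin{theorem}\label{thm:subcubic}
Let $G$ have long threads and maximum degree at most $3$. Then
$\sigma(G)\leq\mu(G)\leq\tau(G)$. In particular, all three numbers are equal if some
optimal set in the definition of $\sigma(G)$ leaves no cycle of length $4$ or of
length divisible by $3$.
\end{theorem}

\begin{proof}
Only the first inequality needs a proof. Delete vertices of degree at most $1$ as long
as possible. The resulting graph $F$ satisfies $\sigma(F)=\sigma(G)$.

We turn $F$ into a network. From a vertex $u$ of degree $3$, follow each edge through
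vertices of degree $2$ up to the next vertex of degree $3$. We obtain either three
threads that end at other vertices, or one such thread and one thread that returns
to $u$. A thread of the first kind has at least four inner vertices, and a thread of the
second kind has at least two. Let $W_u$ consist of $u$ and the first two inner vertices
of each of two different threads. These paths are pairwise disjoint.

Let the sages of $F$ use the network strategy, and fix a hat placement. Call a cell
\emph{marked} if somebody in it guesses right. Let $K$ consist of the marked simple cells
and the middle vertices of the marked branch cells. Orient the edges of $F-K$ as follows.
Every link points to its true port. By Lemma~\ref{lem:cell}, an unmarked cell has at most
one true port; orient its edges away from this port, or away from an arbitrary vertex of
the cell if there is no true port. In a marked branch cell, orient the two remaining edges
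from $b$ to $a$ and from $b'$ to $a'$.

All in-degrees are at most $1$. So no component of $F-K$ has more edges than vertices,
that is, each has at most one cycle. Hence there are at least $|K|\geq\sigma(F)$ correct
guesses.
\end{proof}

\begin{example}
Subdivide every edge of $K_{3,3}$ at least four times. This graph has no two disjoint
cycles, so $\nu=1$. It is a network with six branch cells, so $\mu\geq 3/2$ by
Lemma~\ref{lem:count}. Deleting two vertices from one side of $K_{3,3}$ leaves a forest.
Therefore $\mu=\tau=2$.
\end{example}

\begin{theorem}\label{thm:cover}
Let $G$ be obtained from a graph $\Gamma$ by replacing every edge with three internally
disjoint paths of length $5$. Then both $\mu(G)$ and $\tau(G)$ are equal to the vertex
cover number of $\Gamma$.
\end{theorem}

\begin{proof}
Deleting a vertex cover of $\Gamma$ from $G$ leaves a forest, so $\tau(G)$ is at most
the vertex cover number. It remains to give a strategy.

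Label the three paths that replace an edge $uv$ by $0$, $1$, $2$. On the path
$u\,a\,b\,b'\,a'\,v$ with label $t$, make $bb'$ a link, and make $uab$ and $va'b'$ legs of
type $t$. If a sage $u\in V(\Gamma)$ gets reports from two legs of different types, he
chooses two such reports and names the color with these bits. If this is impossible,
he says $0$.

Let $S_u$ consist of $u$ and the sages on his legs. These sets are disjoint. For every
edge $uv$ of $\Gamma$, two of its three links have their true ports on the same side, say
in $S_u$. If all the sages of $S_u\setminus\{u\}$ are wrong, then by Lemma~\ref{lem:leg}
the sage $u$ gets reports of two different types and all his reports are correct, so he is
right. Thus the vertices $u$ for which $S_u$ contains a correct guess form a vertex cover
of $\Gamma$.
\end{proof}

Dinur and Safra~\cite{DS} proved that it is NP-hard to approximate the vertex cover number
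within a factor of $1.36$.

\begin{corollary}
It is NP-hard to compute $\mu(G)$, and even to approximate it within a factor of $1.36$.
\end{corollary}

\subsection{More colors}

In this subsection we also use games in which a sage $v$ has his own list of $h(v)$
possible colors. Decreasing $h$ keeps a winning game winning. We need the following known
facts. The third one first appeared in~\cite{Bosek}.

\begin{theorem}[\cite{KLR}]\label{thm:constructors}
1) The sages win on a complete graph if $\sum_v 1/h(v)\geq1$.

2) Let two winning games have exactly one common vertex $v$, with $h_1(v)$ and $h_2(v)$
colors. Then the sages win on the union of the two graphs when $v$ has $h_1(v)h_2(v)$
colors and the other sages keep their numbers of colors.

3) The sages win on a tree if $h(v)=2^{\deg v}$ for all $v$.
\end{theorem}

On the side of the adversary we use the standard elimination of leaves. A guess outside
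the list of a sage is allowed and counts as wrong.

\begin{lemma}\label{lem:tree}
Let $r$ be a vertex of a tree in which $h(v)>2^{\deg v-1}$ for all $v$. For every strategy
there is a hat placement in which all the sages other than $r$ are wrong. If
$h(r)>2^{\deg r}$, then $r$ can be made wrong as well.
\end{lemma}

\begin{proof}
For a single vertex the claim is clear. Otherwise take a leaf $w\neq r$ with neighbor $v$.
Since $h(w)\geq2$, some color in the list of $w$ is named by $w$ for at most half of the
colors of $v$. Give this color to $w$, remove those colors from the list of $v$, and
delete $w$. The degree of $v$ drops by one and at least half of his list remains. So all
the assumed inequalities persist, and we apply induction.
\end{proof}

\begin{theorem}\label{thm:more}
Let $k\geq8$ be divisible by $4$, or let $k\geq350$. For every $n\geq3$ there is a graph
$G$ with $\mu_k(G)=1$ and $\tau_k(G)\geq n/2$.
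\end{theorem}

\begin{proof}
We build $n$ winning trees, any two of which share a sage who cannot serve both.

\emph{The graph.} Choose an integer $\ell\geq0$ with $2^{\ell+2}<k\leq2^{\ell+3}$. For
$i=1,\dots,n$ take a path on $n-1$ vertices $v_{ij}$, where $1\le j\le n$ and $j\neq i$.
Its two ends get $h=4$. Each inner vertex gets $h=k$ and $\ell$ pendant leaves with $h=2$.
Call the resulting tree $S_i$. For each pair $\{i,j\}$ add a path
$$
v_{ij}\ \ a_{ij}\ \ b_{ij}\ \ s_{ij}\ \ b_{ji}\ \ a_{ji}\ \ v_{ji},
$$
where $s_{ij}=s_{ji}$ gets $h=2$ and the other four new vertices get $h=4$. Let $T_i$ be
the tree formed by $S_i$ and the paths from $v_{ij}$ to $s_{ij}$ for all $j\ne i$. With
degrees taken in $T_i$, we have $2^{\deg v-1}<h(v)\leq2^{\deg v}$ for all its vertices.

For each $h\in\{2,4,k\}$ there are positive integers $m$, $m'$ such that
\begin{equation}\label{eq:mm}
hmm'\geq k,\qquad \lfloor k/m\rfloor\,\lfloor k/m'\rfloor>(h-1)k .
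\end{equation}
If $h$ divides $k$, take $m=k/h$ and $m'=1$. Otherwise $h\in\{2,4\}$ and $k\geq350$. Then
take $m=m'=\lceil\sqrt{k/h}\,\rceil$, for which
$\lfloor k/m\rfloor>\sqrt{hk}-h-1\geq\sqrt{(h-1)k}$.

For every vertex $v$ constructed so far, take $m$ and $m'$ for $h=h(v)$. Add two new,
possibly empty, cliques of sizes $k-\lfloor k/m\rfloor$ and $k-\lfloor k/m'\rfloor$, and
join all their vertices to $v$. This is the graph $G$. All its sages play with $k$ colors.

\emph{The sages.} By part 1) of Theorem~\ref{thm:constructors}, the first clique together
with $v$ is winning when $v$ has $m$ colors, and similarly for the second clique and $m'$.
By parts 2) and 3) and the first inequality in~\eqref{eq:mm}, the tree $T_i$ together with
the cliques of its vertices is winning with $k$ colors. Every vertex of $G$ lies in at most
two of these $n$ subgraphs. Hence $\tau_k(G)\geq n/2$ and $\mu_k(G)\geq1$.

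\emph{The adversary.} Fix a strategy on $G$, and color the two cliques of a vertex $v$
uniformly at random. For each color of $v$, all their sages are wrong with probability at
least $\lfloor k/m\rfloor\lfloor k/m'\rfloor/k^2$. By the second inequality
in~\eqref{eq:mm}, some coloring of the two cliques makes all their sages wrong for at least
$h(v)$ colors of $v$. Fix such a coloring and a list of $h(v)$ such colors, for every $v$.

Next consider a pair $\{i,j\}$, and write $a,b,s,b',a'$ for the five inner vertices of its
path. Only colors from the lists are considered. For colors $z$ of $s$ and $y$ of $b$, count
the colors of $a$ for which $b$ says $y$ when $s$ wears $z$. Let $A_z$ be the set of those
$y$ for which the count is at most $1$, and $B_z$ the set of those for which it is at
most $2$. For fixed $z$ the four counts sum to at most $4$. Therefore either $|A_z|\geq3$,
or $|A_z|=2$ and $|B_z|=4$. Define $A'_z$ and $B'_z$ for $b'$ in the same way, and put
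$$
R_z=(A_z\times B'_z)\cup(B_z\times A'_z).
$$
Then $|R_z|\geq9$ if both $A_z$ and $A'_z$ have at least three elements, and $|R_z|\geq12$
otherwise. There are only $16$ pairs of colors for $b$ and $b'$, so some pair lies in $R_z$
for both values of $z$. Give this pair to $b$ and $b'$, and give $s$ a color different from
his guess. Remove from the lists of $a$ and $a'$ the colors that would make $b$ or $b'$
right. Both lists keep at least two colors, and one of them keeps at least three.

After this is done for all pairs, the sages without hats form $n$ trees with no edges
between them. The $i$th tree is $S_i$ with the leaves $a_{ij}$, and it satisfies the
assumption of Lemma~\ref{lem:tree}. Among any two of these trees, one has a leaf with at
least three colors. So all the trees but at most one have such a leaf. Taking it as $r$,
the adversary makes all the sages of these trees wrong. In the remaining tree he allows at
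most one correct guess.
\end{proof}

The other values of $k\geq4$, in particular $k=4$, remain open.

\section{The game on an arbitrary graph}

We return to three colors. The plan is to take a largest network in $G$ and to delete the
vertices near its branch cells. This follows Simonovits' proof~\cite{Simonovits} of the
Erd\H os--P\'osa theorem, which starts from a maximal subgraph with degrees $2$ and $3$.
That proof loses a logarithmic factor when it extracts disjoint cycles from the subgraph.
Lemma~\ref{lem:count} lets us avoid this step.

An \emph{ear} of a subgraph $F$ is a path with two distinct ends in $F$ that has no other
vertex and no edge in $F$.

\begin{lemma}\label{lem:structure}
Let $G$ have no cycle of length $3$ or $4$. Let $F\subseteq G$ be a network with the maximum
number of edges, and let it have $\beta$ branch cells. Let $X$ be the set of vertices of $F$
whose distance in $F$ from some branch cell is at most $2$. Then $|X|\leq11\beta$, and every
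component $D$ of $G-X$ that is not a tree has the following properties.

1) $D$ contains exactly one component $P$ of $F-X$, and $P$ is a path or a cycle.

2) $D-V(P)$ is a forest.

3) The ends of every ear of $P$ in $D$ are at distance at most $4$ in $P$.
\end{lemma}

\begin{proof}
A branch cell has five vertices and three ports. The vertices outside the branch cells have
degree $2$ in $F$, so each port accounts for at most two more vertices of $X$. Hence
$|X|\leq11\beta$. The graph $F-X$ has maximum degree at most $2$, so its components are paths
and cycles.

Let $x\in V(F)\setminus X$. All the vertices within distance $2$ of $x$ in $F$ are simple
cells. As there are no cycles of length $3$ or $4$, they form a path $W_x$ on five vertices
with middle vertex $x$.

Let $Q$ be an ear of $F$ with ends $x,y\notin X$. If the distance between $x$ and $y$ in $F$
is at least $5$, or infinite, then $W_x$ and $W_y$ are disjoint from each other and from all
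branch cells. Then $F\cup Q$ is a network, contrary to the choice of $F$. So $F$ contains a
path $R$ from $x$ to $y$ with at most four edges. It lies in $W_x\cup W_y$, so all its vertices
are simple cells. Hence every path in $F$ from a vertex of $R$ to a branch cell passes through
$x$ or $y$, and so $R$ avoids $X$. We have proved that
\begin{equation}\label{eq:ear}
\text{the ends of an ear of $F$ in $G-X$ are at distance at most $4$ in $F-X$.}
\end{equation}

Every cycle of $G$ meets $F$, since otherwise it could be added to $F$. Hence $D-V(F)$ is a
forest, and $D$ contains a component of $F-X$. If $D$ contained more than one, then a shortest
path in $D$ joining two different ones would be an ear of $F$, contrary to~\eqref{eq:ear}.
This proves 1) and 2). Every ear of $P$ in $D$ is an ear of $F$, so 3) also follows
from~\eqref{eq:ear}.
\end{proof}

To handle these components we use the standard covering argument for graphs of bounded
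treewidth, see~\cite{RS}. It rests on the following fact: \emph{if a finite family of subtrees
of a tree has no $r+1$ pairwise disjoint members, then some set of at most $r$ nodes meets all
the members.} To see this, root the tree and take a member whose top node is farthest from the
root. Every member that meets it contains this node. Select the node, discard the members that
contain it, and repeat.

\begin{lemma}\label{lem:component}
Under the assumptions of Lemma~\ref{lem:structure}, every winning component $D$ of $G-X$
satisfies $\tau(D)\leq11\nu(D)$. If $G$ has long threads, then $\tau(D)\leq2\nu(D)$.
\end{lemma}

\begin{proof}
Since $D$ is not a tree, it has the properties listed in Lemma~\ref{lem:structure}. Let $Y$ be
empty if $P$ is a path, and let $Y$ consist of four consecutive vertices of $P$ if $P$ is a
cycle. Then $P-Y$ is a nonempty path $p_1\dots p_m$. Two of its vertices at distance at most $4$
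in $P$ are at distance at most $4$ in $P-Y$, because a route through $Y$ has at least five edges.

We construct a tree decomposition of $D$. Start with a path of bags
$B_i=\{p_j: i\leq j\leq\min(i+4,m)\}$, $1\leq i\leq m$. By property 3), these bags cover all the
edges of $D$ with both ends in $P-Y$. Let $T$ be a component of the forest $D-V(P)$. Any two
neighbors of $T$ on $P-Y$ are joined by an ear through $T$, so all these neighbors lie in one
bag $B_i$. Take a tree decomposition of $T$ with bags of size at most $2$, add $B_i$ to each of
its bags, and attach it to the node of $B_i$. Do this for every $T$, and finally add $Y$ to all
the bags. Each bag now has at most $2+5+4=11$ vertices.

For every connected winning subgraph of $D$, the nodes whose bags meet it form a subtree.
Disjoint subtrees come from disjoint subgraphs. So some set of at most $\nu(D)$ nodes meets all
these subtrees. Deleting the bags of these nodes leaves no winning component. Hence
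$\tau(D)\leq11\nu(D)$.

Now let $G$ have long threads. The ends of an ear of $P$ in $D$ would have degree at least $3$
in $G$, so by property 3) there are no such ears. Thus $P$ has no chords, and each component of
$D-V(P)$ has only one neighbor on $P$. Suppose that $P$ is a path. Then every connected winning
subgraph of $D$ meets $P$ in a nonempty subpath, and two such subgraphs are disjoint whenever
their subpaths are. The same fact on subtrees gives $\tau(D)\leq\nu(D)$. If $P$ is a cycle,
we first delete one of its vertices and obtain $\tau(D)\leq1+\nu(D)\leq2\nu(D)$.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies $\tau(G)/44\leq\mu(G)\leq\tau(G)$. If $G$ has long threads, then
$\mu(G)\geq\tau(G)/4$.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:basic}. For the lower bounds, take a maximal family of
disjoint cycles of length $3$ or $4$. Let it have $r$ members, and let $G_0$ be the graph that
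remains after their vertices are deleted. These cycles are winning, so
$\mu(G)\geq r+\mu(G_0)$, while $\tau(G)\leq4r+\tau(G_0)$. If $G$ has long threads, then so
does $G_0$. Hence in both statements we may assume that $G$ has no cycle of length $3$ or $4$.

Take $F$, $\beta$ and $X$ from Lemma~\ref{lem:structure}. Let $D_1,\dots,D_d$ be the winning
components of $G-X$, let $P_i$ be the component of $F-X$ contained in $D_i$, and put
$N=\sum_i\nu(D_i)$. Then $N\geq d$. By Lemmas~\ref{lem:structure} and~\ref{lem:component},
\begin{equation}\label{eq:tau}
\tau(G)\leq|X|+\sum_{i=1}^d\tau(D_i)\leq11\beta+11N.
\end{equation}

Choose $N$ disjoint winning subgraphs in $D_1\cup\dots\cup D_d$, and let each of them play its
own winning strategy. Let the sages of $F$ outside $P_1\cup\dots\cup P_d$ play the network
strategy. No sage gets two roles, because $V(D_i)\cap V(F)=V(P_i)$. By Lemma~\ref{lem:count},
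\begin{equation}\label{eq:mu}
\mu(G)\geq N+\frac\beta4-\frac d2\geq\frac\beta4+\frac N2 .
\end{equation}
Together with~\eqref{eq:tau}, this gives $\tau(G)\leq44\mu(G)$.

Finally, let $G$ have long threads, and let $U$ be the set of the $\beta$ middle vertices of
the branch cells. Each vertex of $X\setminus U$ is joined to $U$ by a path inside $X$ with at
most four edges, so it has degree $2$ in $G$. Therefore $G-X$ is obtained from $G-U$ by
successively deleting vertices of degree at most $1$. By Theorem~\ref{thm:KL}, adding a vertex
of degree at most $1$ to a losing graph keeps it losing, so $\tau(G-U)\leq\tau(G-X)$.
Lemma~\ref{lem:component} and~\eqref{eq:mu} now give
$$
\tau(G)\leq\beta+\tau(G-X)\leq\beta+2N\leq4\mu(G).
$$
This completes the proof.
\end{proof}

\begin{corollary}
Let $G$ have $n$ vertices, $m$ edges and maximum degree $\Delta\geq2$. Then
$$
\mu(G)\geq\frac{m-n}{44(\Delta-1)}.
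$$
In particular, on every regular graph of degree at least $3$, whatever its girth, the sages can
guarantee at least $n/176$ correct guesses.
\end{corollary}

\begin{proof}
A losing graph has no more edges than vertices, so $m-\Delta\tau(G)\leq n-\tau(G)$, that is,
$\tau(G)\geq(m-n)/(\Delta-1)$. For a regular graph with $\Delta\geq3$ the right-hand side is at
least $n/4$.
\end{proof}

\end{document}
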